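\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Mt}{\widetilde{M}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{Isoperimetric comparison via loops for Ricci flow on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Ricci flow, isoperimetric profile, signed area}
\subjclass[2020]{53E20, 35K55, 58J35}

\begin{document}

\begin{abstract}
A short, elementary proof is given of Bryan's isoperimetric comparison theorem for the normalised Ricci flow of a closed surface. Regions are replaced by loops, which may cross themselves, and the theorem is reduced to a single minimisation problem that is solved by the Arzel\`a--Ascoli theorem. Neither the existence of isoperimetric regions, nor the continuity or asymptotics of the profile, nor the uniformisation theorem is required. All genera are treated together, under weaker hypotheses than before.
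\end{abstract}

\maketitle

\section{Introduction}

On a closed surface $M$ of area $4\pi$, the normalised Ricci flow is the area preserving evolution
\begin{equation}\label{eq:NRF}
\partial_t g=-2(K-\Kb)g,\qquad 0\le t<T.
\end{equation}
Here $K$ is the Gauss curvature and $\Kb$ is its mean, which equals $1-\lambda$ if $M$ has genus $\lambda$. We work with the lifted solution on the universal cover $\Mt$, and write $V$ for its area. Either $\Mt$ is diffeomorphic to the plane and $V=\infty$, or it is a sphere and $\Kb V=4\pi$. The isoperimetric profile $I(a,t)$ is the infimum of the boundary lengths of regions of area $a$ in $\Mt$ at time $t$.

Our purpose is to give a simple proof of the main theorem of Bryan \cite{Bry16}, which bounds $I$ below by subsolutions of the operator
\[
Pf=\partial_t f-f^2f''+f(f')^2-(4\pi-2\Kb a)f'-\Kb f .
\]
Primes and concavity always refer to the variable $a$. We obtain the theorem in a slightly stronger form.

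\begin{theorem}[Main Theorem]\label{thm:main}
Let $\phi:(0,V)\times[0,T)\to(0,\infty)$ be smooth and concave, with $P\phi\le0$. Suppose that for each $t$,
\begin{equation}\label{eq:ends}
\phi(a,t)\to0\quad\text{as $a\to0$, and also as $a\to V$ if $V<\infty$.}
\end{equation}
If $\phi\le I$ at $t=0$, then $\phi\le I$ for all $t\in[0,T)$. If moreover $\phi$ is strictly concave and $P\phi<0$, then $\phi<I$ for all $t\in(0,T)$.
\end{theorem}

In \cite{Bry16} the concavity and the initial inequality are assumed to be strict, and in place of \eqref{eq:ends} one has
\[
\limsup_{a\to0}\frac{\phi(a,t)}{\sqrt{4\pi a}}\le1,\qquad
\limsup_{a\to V}\big(I(a,t)-\phi(a,t)\big)\ge0
\]
(see Remark \ref{rem:sphere}). These conditions imply \eqref{eq:ends}. Indeed, if $V<\infty$ then complements of small discs show that $I\to0$ at $V$, while $\phi$ has a non-negative limit there by concavity. So Theorem \ref{thm:main} contains Bryan's theorem. It also shows that concavity suffices for the comparison, a point left open in \cite{Bry16}.

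Isoperimetric estimates for the flow on the sphere go back to Hamilton \cite{Ham95}. Andrews and Bryan \cite{AB10} turned them into a comparison theorem, which \cite{Bry16} extends to every genus. Both papers apply the comparison to the convergence theorem of Hamilton and Chow \cite{Ham88,Cho91}, and both prove it by examining an isoperimetric region at the first contact of $\phi$ with $I$. Most of the effort goes into producing that contact. In \cite{Bry16} this takes the existence and regularity of isoperimetric regions on a cocompact surface, from geometric measure theory or \cite{HM96,HHM99}. It also takes the continuity of $I$ (see \cite{BP86}, and \cite{Zhe20} for continuity in time on compact manifolds), the Bol--Fiala inequality at small areas, and the uniformisation theorem at large areas. None of these is used here. Beyond calculus and the topology of surfaces, we need only the theorems of Gauss--Bonnet, Arzel\`a--Ascoli and Dini.

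In section \ref{sec:loops} we replace regions by loops with signed area, a classical device in the planar isoperimetric problem \cite{Hur02} and in the theory of magnetic geodesics \cite{Tai92}. Since no embeddedness is imposed, limits are immediate and regularity comes from an ordinary differential equation. An extremal loop is then cut down to a simple one. Such cutting appears in \cite{Ham95,Hsu10}, where the limit curve is found by the curve shortening flow, and the use of concavity to control topology is as in \cite{AB10,Bry16}. Section \ref{sec:comparison} proves the theorem. It retains the computation with parallel curves from \cite{Ham95,AB10}, the observation of \cite{AB10} that a concave subsolution may be scaled down, and Bryan's idea of approximating $\phi$ by bounded subsolutions. Our approximation is negative for small areas as well as bounded, and together with an extra parameter in the minimisation it replaces all asymptotic analysis.

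\section{Loops and the Isoperimetric Profile}\label{sec:loops}

\subsection{Signed Area and Basic Properties}

A \emph{region} is a relatively compact open set $\Omega\subset\Mt$ with smooth boundary, and a \emph{disc} is a region whose closure is diffeomorphic to the closed unit disc. With $\abs{\cdot}_t$ denoting length or area at time $t$,
\[
I(a,t)=\inf\{\abs{\partial\Omega}_t:\abs{\Omega}_t=a\},\qquad 0<a<V .
\]
Let $G=\RR$ if $V=\infty$ and $G=\RR/V\ZZ$ otherwise. We regard $(0,V)$ as a subset of $G$, and write $\norm{x}$ for the distance from $x\in G$ to $0$.

Orient $\Mt$ and let $\omega_t$ be its area form. By a \emph{chart} we mean $\Mt$ itself if $V=\infty$, and the complement of a point otherwise. A chart is diffeomorphic to $\RR^2$, so on it $\omega_t=d\alpha_t$ for a smooth family of $1$-forms $\alpha_t$.

\begin{defn}
A \emph{loop} is a Lipschitz map $\gamma:\RR/\ZZ\to\Mt$. Its length is denoted by $L_t(\gamma)$. Its image has measure zero, hence lies in a chart, and its \emph{signed area} is
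\[
A_t(\gamma)=\int_\gamma\alpha_t\in G .
\]
\end{defn}

By Stokes' theorem this is the integral of $\omega_t$ over any Lipschitz map of the unit disc into the chart that spans $\gamma$. On the sphere, two spanning maps glue to a map from $S^2$, so their integrals differ by $V$ times its degree. Thus $A_t(\gamma)$ is well defined.

When a loop is cut in two at a self-intersection, both the lengths and the signed areas add. If a region $\Omega\ne\Mt$ has oriented boundary curves $\gamma_1,\dots,\gamma_n$, then Stokes' theorem gives
\begin{equation}\label{eq:stokes}
\abs{\Omega}_t=\sum_iA_t(\gamma_i)\quad\text{in }G .
\end{equation}

\begin{lemma}\label{lem:compact}
Fix $t_1<T$ and $\ell>0$, and consider the pairs $(\gamma,t)$ with $t\in[0,t_1]$ and $L_t(\gamma)\le\ell$.
\begin{enumerate}
\item There is a constant $C$ such that $\norm{A_t(\gamma)}\le CL_t(\gamma)^2$ for all such pairs.
\item Given a sequence $(\gamma_n,s_n)$ of such pairs, there is a pair $(\gamma,t)$ such that, along a subsequence,
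\[
s_n\to t,\qquad A_{s_n}(\gamma_n)\to A_t(\gamma),\qquad L_t(\gamma)\le\liminf L_{s_n}(\gamma_n).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The metrics at times $t\in[0,t_1]$ are uniformly equivalent. Orientation preserving deck transformations act cocompactly and preserve $L_t$ and $A_t$, so we may assume that all the loops lie in one compact set.

(1) In the plane this set lies in a Euclidean ball, on which our metrics are comparable to the Euclidean one. The Euclidean cone over $\gamma$ with vertex $\gamma(0)$ then has area at most $CL_t(\gamma)^2$. On the sphere the same argument applies to short loops, each of which lies in one of two fixed coordinate balls. For the other loops we use $\norm{A_t}\le V/2$.

(2) Parametrise the loops with constant speed. By Arzel\`a--Ascoli we may assume that $s_n\to t$ and that $\gamma_n$ converges uniformly to a loop $\gamma$. Length is lower semi-continuous under such limits. In a chart containing $\gamma$, the derivatives $\dot\gamma_n$ are bounded and converge weakly to $\dot\gamma$, while $\alpha_{s_n}\circ\gamma_n\to\alpha_t\circ\gamma$ uniformly. Hence the signed areas converge.
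\end{proof}

\subsection{Concave Bounds and Extremal Loops}

In this subsection the time is fixed and omitted. Let $f:(0,V)\to[0,\infty)$ be concave. Then
\begin{equation}\label{eq:monotone}
\frac{f(a)}{a}\ \text{ is non-increasing},\qquad \frac{f(a)}{V-a}\ \text{ is non-decreasing}.
\end{equation}
When $V=\infty$, the second statement means that $f$ itself is non-decreasing. We always extend such functions by zero to the rest of $G$.

\begin{lemma}\label{lem:subadd}
For all $x,y\in G$ we have $f(x+y)\le f(x)+f(y)$.
\end{lemma}

\begin{proof}
If $x,y>0$ and $x+y<V$, this follows from the first part of \eqref{eq:monotone}. If $V=\infty$, the other cases hold because $f$ is non-decreasing on $\RR$. If $V<\infty$, the only other non-trivial case is $x,y\in(0,V)$ with $x+y>V$. It is the first case for the function $f(V-\cdot)$ at the points $V-x$ and $V-y$.
\end{proof}

The next proposition is all the regularity theory and topology that we need.

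\begin{prop}\label{prop:disc}
Suppose that $L\ge f(A)$ for every loop, with equality for some non-constant loop. Then there is a disc $D$ with $\abs{\partial D}=f(\abs{D})$.
\end{prop}

\begin{proof}
Call a non-constant loop \emph{extremal} if $L=f(A)$. We first show that an extremal loop $\gamma$, parametrised with constant speed, is smooth. It minimises length among loops of the same signed area, so by Cauchy--Schwarz it also minimises $\int\abs{\dot\gamma}^2ds$ among them. The first variation of $A$ along a Lipschitz vector field $X$ is $\int\omega(X,\dot\gamma)\,ds$, which is non-zero for some $X$. The Lagrange multiplier rule therefore gives a constant $\mu$ such that, weakly in local coordinates,
\[
\frac{d}{ds}\big(g_{ij}\dot\gamma^j\big)=\tfrac12\,\partial_ig_{jk}\,\dot\gamma^j\dot\gamma^k+\mu\,\omega_{ij}\dot\gamma^j .
\]
The right side is bounded, so $\dot\gamma$ is Lipschitz, and by iteration $\gamma$ is smooth.

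In particular $\gamma$ is an immersion. So among the parameters $s_1<s_2\le s_1+1$ with $\gamma(s_1)=\gamma(s_2)$, there is a pair with $s_2-s_1$ least. Cutting there splits $\gamma$ into a simple loop $\gamma_1$ and a possibly constant loop $\gamma_2$. By Lemma \ref{lem:subadd},
\[
L(\gamma_1)+L(\gamma_2)=f(A(\gamma))\le f(A(\gamma_1))+f(A(\gamma_2))\le L(\gamma_1)+L(\gamma_2).
\]
Hence $\gamma_1$ is itself extremal, and so is a smooth embedded circle. By the Jordan--Schoenflies theorem it is the oriented boundary of a disc $D$. On the sphere we take the disc to its left, and in the plane the orientation is correct because $f(A(\gamma_1))>0$ forces $A(\gamma_1)>0$. Finally $A(\gamma_1)=\abs{D}$ by \eqref{eq:stokes}.
\end{proof}

\section{The comparison theorem}\label{sec:comparison}

\subsection{Variational formulae under the Ricci flow}

The flow equation enters through the following computation, which is that of \cite{Ham95,AB10,Bry16}.

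\begin{lemma}\label{lem:contact}
Let $t_0>0$, let $D$ be a disc with $\abs{D}_{t_0}=a_0$, and let $f$ be smooth near $(a_0,t_0)$ with $f(a_0,t_0)=\abs{\partial D}_{t_0}$. Suppose that $\abs{\partial D'}_t\ge f(\abs{D'}_t,t)$ for all discs $D'$ and times $t\le t_0$ with $(\abs{D'}_t,t)$ near $(a_0,t_0)$. Then $Pf(a_0,t_0)\ge0$.
\end{lemma}

\begin{proof}
For small $\abs{r}$, let $D_r$ be the disc bounded by the parallel curve at signed distance $r$ outside $\partial D$, measured at time $t_0$. Put $L(r,t)=\abs{\partial D_r}_t$ and $A(r,t)=\abs{D_r}_t$. At $t=t_0$, the first variation formulae and Gauss--Bonnet give
\[
\partial_rA=L,\qquad \partial_rL=2\pi-\int_{D_r}K,\qquad\text{hence}\qquad \partial_r^2L=-\int_{\partial D_r}K .
\]
By \eqref{eq:NRF} it follows that
\begin{align*}
\partial_tL&=-\int_{\partial D_r}(K-\Kb)=\partial_r^2L+\Kb L,\\
\partial_tA&=-2\int_{D_r}(K-\Kb)=2\partial_rL-4\pi+2\Kb A .
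\end{align*}
The function $Z=L-f(A,t)$ vanishes at $(0,t_0)$ and is non-negative nearby for $t\le t_0$. At that point, $Z=\partial_rZ=0$ gives $L=f$ and $\partial_rL=ff'$, and so
\[
0\le\partial_r^2Z-\partial_tZ=\partial_tf-L^2f''+f'\,\partial_rL-(4\pi-2\Kb A)f'-\Kb L=Pf.\qedhere
\]
\end{proof}

\subsection{Truncating the comparison function}

From now on $\phi$ is as in Theorem \ref{thm:main}. For $\epsilon>0$ define
\[
\psi=R\,(1-e^{-w}),\qquad\text{where}\quad R=\frac{e^{\Kb t}}{\epsilon},\quad w=\frac{\phi}{R}-\epsilon^2(1+t).
\]
Then $\psi<R$ and $\psi\le Rw<\phi$, and $\psi\to\phi$ pointwise as $\epsilon\to0$.

\begin{lemma}\label{lem:psi}
The function $\psi$ is concave, and $P\psi<0$ wherever $\psi>0$. For each $t_1<T$ there is $\delta>0$ such that $\psi(a,t)<0$ whenever $\norm{a}<\delta$ and $t\le t_1$.
\end{lemma}

\begin{proof}
We have $\psi'=e^{-w}\phi'$ and
\[
\psi''=e^{-w}\Big(\phi''-\frac{(\phi')^2}{R}\Big)\le0,\qquad
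\partial_t\psi-\Kb\psi=e^{-w}\big(\partial_t\phi-\Kb\phi-\epsilon^2R\big).
\]
Since $\psi/R+e^{-w}=1$, these give
\[
e^{w}P\psi=P\phi+(\phi^2-\psi^2)\phi''-(\phi-\psi)(\phi')^2-\epsilon^2R,
\]
which is negative where $0<\psi<\phi$. By Dini's theorem, applied to the monotone quantities in \eqref{eq:monotone}, the limits \eqref{eq:ends} are uniform for $t\in[0,t_1]$. The last assertion follows, because $\psi<0$ where $\phi<\epsilon e^{\Kb t}$.
\end{proof}

\subsection{Proof of the comparison}

The positive part of $\psi$ is not concave, so Proposition \ref{prop:disc} cannot be applied to it. We apply it instead to the concave ``tents'' $\psi(b,t)\tau_b$, where for $a,b\in(0,V)$
\[
\tau_b(a)=\min\Big\{\frac ab,\ \frac{V-a}{V-b}\Big\},
\]
and the second entry is read as $1$ if $V=\infty$. Extended by zero, $\tau_b(x)$ is continuous in $(b,x)\in(0,V)\times G$. From the definition and \eqref{eq:monotone},
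\begin{equation}\label{eq:tent}
\tau_b(a)\le\tau_b(b)=1,\qquad \tau_b(a)\le\frac{\norm{a}}{\norm{b}},\qquad \phi(b,t)\,\tau_b(a)\le\phi(a,t).
\end{equation}

\begin{theorem}\label{thm:loops}
If $\phi\le I$ at $t=0$, then $L_t(\gamma)\ge\phi(A_t(\gamma),t)$ for every loop $\gamma$ and every $t\in[0,T)$.
\end{theorem}

\begin{proof}
Fix $\epsilon>0$ and $t_1<T$. On the triples $(\gamma,b,t)$ with $b\in(0,V)$ and $t\in[0,t_1]$ for which the denominator is positive, define
\[
Q(\gamma,b,t)=\frac{L_t(\gamma)}{\psi(b,t)\,\tau_b(A_t(\gamma))}.
\]
Such loops are non-constant, so $Q>0$. It suffices to prove that $Q\ge1$, since we may then take $b=A_t(\gamma)$ and let $\epsilon\to0$. Suppose instead that $m=\inf Q<1$.

\emph{Step 1: the infimum is attained.} Let $\ell$ be the maximum of $R$ on $[0,t_1]$. If $Q(\gamma,b,t)<1$, then $L=L_t(\gamma)$ is less than the denominator. By \eqref{eq:tent} and Lemma \ref{lem:compact}(1), this gives first $L\le\ell$ and then $L\le C\ell L^2/\norm{b}$. Together with Lemma \ref{lem:psi},
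\[
\delta\le\norm{b}\le C\ell L\le C\ell^2 .
\]
So along a minimising sequence the lengths are bounded, $b$ stays in a compact subset of $(0,V)$, and the denominator is at least $\delta/(C\ell)$. Lemma \ref{lem:compact}(2) now yields a minimising triple $(\gamma_0,b_0,t_0)$. In particular $m>0$.

\emph{Step 2: the minimiser may be taken to bound a disc.} Apply Proposition \ref{prop:disc} at time $t_0$ to the function $m\psi(b_0,t_0)\tau_{b_0}$. It allows us to take $\gamma_0=\partial D$ for a disc $D$. Put $a_0=\abs{D}_{t_0}$. By \eqref{eq:tent},
\[
I(a_0,t_0)\le\abs{\partial D}_{t_0}<\phi(b_0,t_0)\,\tau_{b_0}(a_0)\le\phi(a_0,t_0),
\]
so $t_0>0$.

We may also assume that $a_0\le b_0$. If $V=\infty$ and $b_0<a_0$, then replacing $b_0$ by $a_0$ does not increase $Q$, because $\psi$ is non-decreasing in $a$. If $V<\infty$ and $b_0<a_0$, we replace $\phi(a,t)$ by $\phi(V-a,t)$, replace $b$ by $V-b$, and reverse all loops. This preserves $Q$ and exchanges $D$ with the complementary disc. It also preserves the hypotheses, since $I$ and $P$ are invariant under $a\mapsto V-a$, the latter because $\Kb V=4\pi$.

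\emph{Step 3: the contradiction.} Put $k=b_0/a_0\ge1$. If $k>1$, then $\tau_b(a_0)=a_0/b$ for $b$ near $b_0$. In that case $\psi(b,t_0)/b$ has a local maximum at $b_0$, where therefore $\psi'=\psi/b_0>0$. So for any $k\ge1$,
\begin{equation}\label{eq:sign}
(k-1)\,\psi'(b_0,t_0)\ge0 .
\end{equation}
Since $\tau_{ka}(a)=1/k$, the inequalities $Q(\partial D',k\abs{D'}_t,t)\ge m$ say that
\[
f(a,t)=\frac mk\,\psi(ka,t)
\]
satisfies the hypotheses of Lemma \ref{lem:contact}. Thus $Pf(a_0,t_0)\ge0$. On the other hand, with $\psi$ and its derivatives evaluated at $(b_0,t_0)$, substitution gives
\[
\frac km\,Pf(a_0,t_0)=P\psi+(1-m^2)\big(\psi^2\psi''-\psi(\psi')^2\big)-4\pi(k-1)\psi' .
\]
By Lemma \ref{lem:psi} and \eqref{eq:sign}, the first term is negative and the other two are non-positive. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\Omega\ne\Mt$ be a region with oriented boundary curves $\gamma_i$. By Theorem \ref{thm:loops}, Lemma \ref{lem:subadd} and \eqref{eq:stokes},
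\[
\abs{\partial\Omega}_t=\sum_iL_t(\gamma_i)\ge\sum_i\phi(A_t(\gamma_i),t)\ge\phi(\abs{\Omega}_t,t).
\]
Hence $\phi\le I$.

Now let $\phi$ be strictly concave with $P\phi<0$, and fix $(a_0,t_0)$ with $t_0>0$. Choose $a_1<a_0<a_2$ with $\phi''(a_i,t_0)<0$ for $i=1,2$. Let $\beta(a)\ge0$ be a mollification of $\max\{(a-a_1)(a_2-a),0\}$, and let $\zeta(t)\ge0$ be a smooth bump function with $\zeta(t_0)=1$. If the mollifier and the bump are narrow enough, then $\beta\zeta$ has compact support in $(0,V)\times(0,T)$, and $\beta''\zeta\le0$ outside a compact set on which $\phi''<0$. So for small $\eta>0$, the function $\phi+\eta\beta\zeta$ still satisfies the hypotheses of the first part. Therefore $I\ge\phi+\eta\beta\zeta>\phi$ at $(a_0,t_0)$.
\end{proof}

\begin{remark}\label{rem:sphere}
The condition at the upper end is written with $a\to\infty$ in the statement in \cite{Bry16}. On the sphere it is to be read as $a\to V$, which is how the proof there uses it. Some such condition is needed. On the static round sphere, take $\phi^2=\epsilon a(4\pi+t-a)$ for $0\le t<1$. Then
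\[
2\phi\,P\phi=\epsilon\big(a-2(a-2\pi)^2-8\pi^2-4\pi t\big)+O(\epsilon^2),
\]
so for small $\epsilon$ all the other hypotheses hold. Yet $\phi>I$ near $a=4\pi$ as soon as $t>0$.
\end{remark}

\end{document}
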